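\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}

\begin{document}

\title{On Legendrian surgeries from a lens space to itself}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Plamenevskaya's theorem that Legendrian surgery on a link
never takes a tight lens space, or any Stein fillable planar contact manifold, to
itself. A homological count of exceptional spheres replaces Lefschetz fibrations and
monodromy factorizations.
\end{abstract}

\maketitle

\section{Introduction}

Can a Legendrian surgery in a closed contact 3-manifold $(Y,\xi)$ give back $(Y,\xi)$?
Such a surgery could be repeated indefinitely, turning one Stein filling of $(Y,\xi)$
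into arbitrarily large ones. We are thus led to a second question: how large can the
fillings of a given contact manifold be? Plamenevskaya \cite{Pl} bounded their second
Betti numbers when $\xi$ is planar, that is, supported by an open book with pages of
genus zero, and deduced

\begin{theorem}\label{self}
Let $\xi$ be a tight contact structure on a lens space $L$. Legendrian surgery on a
nonempty link in $(L,\xi)$ never yields a manifold contactomorphic to $(L,\xi)$.
\end{theorem}

Tightness is essential, since every overtwisted manifold admits such a surgery
\cite{Pl}. We give a simpler proof of Theorem \ref{self}, which also covers the general
statement for planar manifolds (Theorem \ref{planar}) and the bound on Betti numbers
(Corollary \ref{bound}).

The original proof rests on Wendl's theorem \cite{We1}, proved with punctured
holomorphic curves, that every Stein filling of a planar contact manifold comes from a
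positive factorization of the monodromy. The length of a factorization is then
estimated in the mapping class group; Kaloti \cite{Ka} argues along the same lines. We
use neither step. Our only analytic input is McDuff's 1990 theorem on symplectic spheres
of square $+1$ \cite{McD}, which is in effect the case of Wendl's theorem where the page
is a disk. A fixed cap closes up any filling to a blow-up of $\CP^2$, and the problem is
to bound the number of blow-ups. The point is that on a Stein filling the symplectic
form is exact, so its class is dual to a homology class of the cap. Every exceptional
sphere has positive area, and must therefore pair nontrivially with one of the finitely
many generators of the homology of the cap. Each generator can do this for only a
bounded number of the spheres.

Applying McDuff's theorem to a capped filling is a standard method
\cite{McD,Et2,Lis}. The cap we use is due to Gay and Stipsicz \cite{GS}, following
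Eliashberg \cite{El2}, and they note that its homology embeds in a diagonal lattice.
The closest earlier arguments also count exceptional spheres that meet a cap.
Starkston \cite{Sta} does this for certain Seifert fibered spaces, where the cap is a
plumbing of holomorphic spheres. Lisi and Wendl \cite{LW} do it for planar spinal open
books, by making the co-cores of the handles holomorphic and comparing relative Chern
numbers. Li, Mak and Yasui \cite{LMY} obtain bounds for all uniruled caps from
Seiberg--Witten theory and neck stretching; they too pair exceptional classes with the
symplectic class of the cap. These three papers treat all minimal strong fillings.
Theorem \ref{self} requires only exact ones, and our observation is that for these the
count needs nothing beyond Poincar\'e duality. In particular, we never have to know how
the spheres meet the cap geometrically, or to compute the topology of the cap.

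(All 3-manifolds are closed and connected, and $S^3$ is allowed as a lens space. An
\emph{exact filling} of $(Y,\xi)$ is a compact connected symplectic manifold
$(X,d\lambda)$ with oriented boundary $Y$, such that $\lambda|_Y$ is a positive contact
form for $\xi$. Stein fillings are exact.)

\section{Obstructions from symplectic caps}

We start by listing the published results that enter the proof.

\begin{itemize}
\item[(A)] If $X$ is an exact filling of $(Y,\xi)$, and $(Y',\xi')$ is the result of
Legendrian surgery on an $n$-component link in $(Y,\xi)$, then $(Y',\xi')$ has an exact
filling obtained by attaching $n$ 2-handles to $X$ \cite{El1,Wei}.

\item[(B)] If $(Y,\xi)$ is planar, there is a connected strong symplectic cobordism $V$
with concave end $(Y,\xi)$ and convex end $(S^3,\xi_{std})$. See
\cite[Theorem 2.1 and the proof of Corollary 2.3]{GS}, or \cite[Theorem 4]{We2}.

\item[(C)] Let $(Z,\omega)$ be a closed connected symplectic 4-manifold containing an
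embedded symplectic sphere $H$ with $H\cdot H=1$. Then $Z\setminus H$ contains disjoint
embedded symplectic spheres $E_1,\dots,E_N$ of square $-1$, for some $N\geq 0$, whose
blow-down is $\CP^2$ \cite{McD}. In particular, $H,E_1,\dots,E_N$ is an orthogonal basis
of $H_2(Z;\ZZ)$.
\end{itemize}

Statement (B) is an explicit construction, with no holomorphic curves in it. One
attaches a 2-handle with the page framing along each binding component except one, so
that the pages become disks, and writes down the symplectic form on the handles.
Statement (C) places no restriction on $N$.

\begin{theorem}\label{planar}
Suppose that $(Y,\xi)$ is planar and has an exact filling, for instance a Stein
filling. Then Legendrian surgery on a nonempty link in $(Y,\xi)$ never yields a manifold
contactomorphic to $(Y,\xi)$.
\end{theorem}

Tight contact structures on lens spaces are Stein fillable \cite{Gi,Ho} and planar
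\cite{Sch}, so Theorem \ref{self} is a special case.

\begin{proof}
Take $V$ from (B), and glue to its convex end the complement of a standard ball in
$\CP^2$, suitably rescaled. The result is a symplectic cap $C$ for $(Y,\xi)$ that
contains a symplectic sphere $H$ of square $+1$, namely a line that misses the ball.
Choose generators $v_1,\dots,v_r$ of $H_2(C;\ZZ)$, and set
$$
M=\sum_{i=1}^r \bigl((v_i\cdot H)^2-v_i\cdot v_i\bigr).
$$
These intersection numbers are computed in $C$, so $M$ does not depend on any filling.

Now let $X$ be an exact filling of $(Y,\xi)$. After rescaling the form on $C$ and
adding a collar from the symplectization, we can glue $X$ to $C$ (see \cite{Et1}). This
gives a closed symplectic manifold $(Z,\omega)$, with $Z=X\cup_Y C$, in which $H$ is
still symplectic. Let $E_1,\dots,E_N$ be the spheres given by (C). We claim that
$N\leq M$.

The class $[\omega]$ vanishes on $X$, so it comes from
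$H^2(Z,X;\RR)\cong H_2(C;\RR)$. In other words, its Poincar\'e dual is $\sum_i t_iv_i$
for some real numbers $t_i$. Since $E_j$ is symplectic,
$$
0<\int_{E_j}\omega=\sum_{i=1}^r t_i\,(v_i\cdot E_j).
$$
Thus for every $j$, at least one of the integers $v_i\cdot E_j$ is nonzero. On the other
hand, expanding $v_i$ in the orthogonal basis $H,E_1,\dots,E_N$ gives
$v_i\cdot v_i=(v_i\cdot H)^2-\sum_j(v_i\cdot E_j)^2$. Hence
$$
N\ \leq\ \sum_{j=1}^N\sum_{i=1}^r (v_i\cdot E_j)^2\ =\ M,
$$
as claimed. Since $b_2(Z)=N+1$, the Mayer--Vietoris sequence
$H_2(Y)\to H_2(X)\oplus H_2(C)\to H_2(Z)$ now shows that
\begin{equation}\label{b2}
b_2(X)\ \leq\ M+1+b_2(Y)-b_2(C).
\end{equation}

We conclude as in \cite{Pl}. Suppose that Legendrian surgery on a link with $n\geq1$
components takes $(Y,\xi)$ to itself. Starting with an exact filling $X_0$ and applying
(A) repeatedly, we get exact fillings $X_k$ of $(Y,\xi)$ with Euler characteristic
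$\chi(X_k)=\chi(X_0)+kn$. (If the contactomorphism reverses the coorientation of $\xi$,
change the sign of $\lambda$ after each step.) Then $b_2(X_k)\geq\chi(X_k)-1$ is
unbounded, which contradicts (\ref{b2}).
\end{proof}

Planarity was used only to find the cap, so we have also proved

\begin{cor}\label{bound}
If $(Y,\xi)$ is planar, or more generally has a symplectic cap $C$ containing an
embedded symplectic sphere of square $+1$, then all of its exact fillings satisfy the
bound $(\ref{b2})$. In particular, this holds for its Stein fillings. \qed
\end{cor}

\begin{remark}
Blowing up a point of $X$ increases $b_2(X)$, and creates an exceptional sphere that is
orthogonal to all the $v_i$. Exactness serves only to exclude spheres with this
property.
\end{remark}

\begin{example}
The bound (\ref{b2}) can be sharp. Let $p\geq2$, and write $L(p,p-1)$ for the result of
$-p/(p-1)$ surgery on the unknot. Its tight contact structure is supported by an open
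book with annular pages, so $V$ has a single 2-handle. Turned upside down, this handle
is attached to a knot in $S^3$, with framing $\pm p$ because $|H_1(L(p,p-1))|=p$. Thus
$H_2(C;\ZZ)$ has a basis $H,v$ with $v\cdot H=0$ and $|v\cdot v|=p$. We get $M\leq p$,
and (\ref{b2}) gives $b_2(X)\leq p-1$. Equality holds for the Stein filling given by a
chain of $p-1$ Legendrian unknots with Thurston--Bennequin number $-1$.
\end{example}

\end{document}
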